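\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spr}{sp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Generic Uniqueness of Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how common phase transitions are among translation-invariant Gibbsian specifications on $E^{\Z^d}$, with $E$ finite. Classical convexity arguments show that a generic system has only one translation-invariant Gibbs state. They leave room for crystals, quasicrystals and interfaces. We prove that, in every dimension, a generic specification has exactly one Gibbs state of any kind, and that this state is Bernoulli. The topology is that of uniform convergence of conditional probabilities. The result persists under spin symmetries, and it holds simultaneously for all members of a generic compact family.
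\end{abstract}

\maketitle

\section{Introduction}

In the theory of Dobrushin, Lanford and Ruelle, a lattice system on $\Omega=E^{\Z^d}$, $2\le |E|<\infty$, is described by a \emph{Gibbsian specification}: a consistent family $\gamma=(\gamma_\Lambda)$ of positive and continuous conditional probabilities. The system has a \emph{phase transition} if several measures have these conditional probabilities. The translation-invariant Gibbsian specifications form a Banach space $\Sp$, which goes back to Sullivan \cite{Su,BGMMT}. Convergence in $\Sp$ means uniform convergence of the one-site conditional probabilities.

Makhmudov and Verbitskiy \cite{MV} showed that this is also a natural space for the thermodynamic formalism. Its elements are exactly the specifications of \emph{extensible} potentials, and the equilibrium states of such a potential are its translation-invariant Gibbs states. (They work on $\Z$ and point out the extension to $\Z^d$.) Gibbs states that are not translation-invariant lie outside this correspondence. For instance, the low-temperature Ising antiferromagnet on $\Z^2$ has one equilibrium state and two pure phases, and its order survives all small translation-invariant perturbations of a fixed finite range.

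We want to know what the whole set of Gibbs states of a typical system looks like. The main earlier results, obtained in various spaces of interactions, are the following.
\begin{itemize}
\item Gallavotti and Miracle-Sol\'e \cite{GM} and Ruelle \cite{R67} proved that a generic interaction has a unique \emph{translation-invariant} equilibrium state. The reason is that the pressure is convex, hence generically differentiable.
\item Dani\"els and van Enter \cite{DvE,vE} and Sokal \cite{So} showed that familiar phase diagrams are unstable under small long-range perturbations. Biskup, Chayes and Kivelson \cite{BCK} proved that suitable power-law perturbations destroy the spontaneous magnetization of the Ising model.
\item Israel \cite{Is} proved that generic finite-dimensional subspaces of long-range interactions contain no point with several translation-invariant equilibrium states.
\item The breaking of translation invariance is a separate matter, raised in particular by Ruelle's question on turbulent crystals \cite{R82}. At zero temperature, van Enter and Mi\k{e}kisz \cite{vEM} observed that generic ground states in a large interaction space are weakly mixing but not mixing, so they do have long-range order.
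\end{itemize}
Convexity gives no control of non-invariant Gibbs states, since these are not tangent functionals of the pressure. Indeed, two Gibbs states may differ only near a set of density zero. Our first result covers all Gibbs states.

\begin{mainthm}\label{A}
For every $d\ge1$ there is a dense $G_\delta$ set $\mathscr R\subset\Sp$ such that, for each $\gamma\in\mathscr R$,
\begin{itemize}
\item[(1)] $\gamma$ has exactly one Gibbs measure;
\item[(2)] the shift action with this measure is isomorphic to a Bernoulli shift.
\end{itemize}
\end{mainthm}

Thus no phase transition is stable in $\Sp$. For a generic specification, the equivalence of Gibbs and equilibrium states in \cite{MV} needs no invariance assumption. For $d=1$, part (1) follows easily from the density of finite-range specifications. For $d\ge2$, as far as we know, even the density of uniqueness is new. The Bernoulli property of unique equilibrium states has recently been studied through the pressure by Austin \cite{Au}. We do not use that work, and the main point here is part (1).

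Our second result says that phase transitions can be avoided by whole families of systems, without breaking any spin symmetry. For a group $G$ of permutations of $E$, possibly trivial, let $\Sp_G$ be the closed subspace of $G$-invariant elements of $\Sp$.

\begin{mainthm}\label{B}
Let $T$ be a compact metric space.
\begin{itemize}
\item[(1)] For a dense $G_\delta$ set of families in $C(T,\Sp_G)$, every member of the family has a unique Gibbs measure, which is Bernoulli.
\item[(2)] Suppose a family in $C(T,\Sp_G)$ has no phase transition on a closed set $T_0\subset T$. Then it is a uniform limit of families that agree with it on $T_0$ and have no phase transition anywhere on $T$.
\end{itemize}
\end{mainthm}

For example, an Ising or Potts model can be approximated, uniformly on any bounded interval of inverse temperatures, by a continuous curve of fully symmetric specifications along which the Gibbs state is always unique. Also, any two specifications without a phase transition are joined by a path of such specifications, arbitrarily close to the straight segment.

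The proofs rest on a \emph{screening lemma}. Outside a layer of logarithmic thickness, any finite change of the Hamiltonian can be imitated \emph{exactly} by a perturbation that moves each conditional probability by very little. This produces large cells whose interior is independent of their surroundings, and whose presence costs no free energy under any boundary condition. A dilute gas of such cells gives a translation-invariant perturbation. The boundary condition cannot keep the cells away from the origin, so it is forgotten with a probability that depends only on $d$.

The topology matters. Our perturbations have infinite range and need not be small in the norm of absolutely summable interactions. We do not know whether uniqueness is generic in that smaller space. Also, Theorem \ref{B} concerns continuous families, whereas \cite{Is} treats linear ones.

The remaining sections are as follows:
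\begin{itemize}
\item Section \ref{s2} fixes the notation for specifications, cocycles and potentials.
\item Section \ref{s3} gives a criterion for uniqueness and for the Bernoulli property.
\item Section \ref{s4} contains the screening lemma and the construction of one cell.
\item Section \ref{s5} analyses the gas of cells.
\item Section \ref{s6} deduces Theorems \ref{A} and \ref{B}.
\end{itemize}

\section{Specifications, Cocycles, and Local Potentials}\label{s2}

Let $|i|$ be the maximum norm on $\Z^d$, let $\Lambda_n=\{i:|i|\le n\}$, and let $S^i$ be the shifts. For $f:\Omega\to\mathbb R$, put $\osc f=\sup f-\inf f$, and let $\Lip f$ be the largest change of $f$ caused by changing one spin. Total variation distance is normalized to be at most $1$.

\subsection{The space of specifications}
A \emph{cocycle} is a real function $\rho(x,y)$ on pairs of configurations that differ at finitely many sites, with $\rho(x,z)=\rho(x,y)+\rho(y,z)$. We consider translation-invariant cocycles that are continuous on the set of pairs agreeing off the origin. They form a Banach space with the norm
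\[
\|\rho\|=\sup\{|\rho(x,y)|:\ x_i=y_i\text{ for all }i\ne0\}.
\]
The formula
\begin{equation}\label{spec}
\gamma_\Lambda(x_\Lambda|x_{\Lambda^c})=\Big(\sum_{y:\ y=x\text{ off }\Lambda}e^{\rho(y,x)}\Big)^{-1},\qquad \Lambda\text{ finite},
\end{equation}
identifies this space with $\Sp$; see \cite{BGMMT,MV}. We also regard $\gamma_\Lambda$ as an operator on functions, so that $\gamma_\Lambda\gamma_V=\gamma_\Lambda$ for $V\subset\Lambda$. A \emph{Gibbs measure} is a probability measure $\mu$ with $\mu\gamma_\Lambda=\mu$ for all finite $\Lambda$. At least one exists.

By \eqref{spec}, the kernels of $\rho$ and $\rho'$ in $\Lambda$ differ by a factor of at most $e^{|\Lambda|\|\rho-\rho'\|}$. Hence, for $f\in C(\Omega)$, the \emph{spread}
\[
\spr_f(\rho)=\inf_\Lambda\osc\gamma_\Lambda f
\]
is upper semicontinuous on $\Sp$. Infinite-volume limit points of the kernels are Gibbs measures. It follows that the Gibbs measure is unique if and only if $\spr_f(\rho)=0$ for all $f$ in a countable dense subset of $C(\Omega)$.

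For a finite set $V$, let $\iota(V)$ be the proportion of its sites that are adjacent to $V^c$. We have the standard estimate
\begin{equation}\label{weak}
\sup_{x,\tau,\tau'}\log\frac{\gamma_V(x_V|\tau)}{\gamma_V(x_V|\tau')}=o(|V|)\qquad\text{as }\iota(V)\to0 .
\end{equation}
To see this, change the spins in $V$ one at a time. Then $\rho(y_V\tau,x_V\tau)-\rho(y_V\tau',x_V\tau')$ is a sum of $|V|$ bounded terms, and the terms from sites far from $V^c$ are uniformly small.

\subsection{Local potentials}
For an integer $r\ge1$ and a real $J\ge1$, let $\mathcal L(r,J)$ be the set of functions $\phi$ of the spins in $[0,r]^d$ with $2(r+1)^d\|\phi\|_\infty\le J$. Such a potential defines the cocycle
\[
\rho^\phi(x,y)=\sum_{i}\big(\phi(S^ix)-\phi(S^iy)\big).
\]
We call $\phi\circ S^i$ the \emph{term} attached to the cube $i+[0,r]^d$. Every finite sum of distinct terms has $\Lip\le J$. In particular, all one-site conditional probabilities are at least
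\[
p:=e^{-J}/|E|.
\]
The next lemma is Sullivan's averaging argument; compare \cite{Su,BGMMT}.

\begin{lemma}\label{approx}
Every family in $C(T,\Sp_G)$ is a uniform limit of families $\alpha\mapsto\rho^{\phi_\alpha}$, where $\alpha\mapsto\phi_\alpha$ is a continuous map into some $\mathcal L(r,J)$ and each $\phi_\alpha$ is $G$-invariant.
\end{lemma}

\begin{proof}
Let $B=[0,r]^d\cap\Z^d$, and write $\mathbf a$ for the constant configuration with value $a$. Put
\[
\phi(x)=\frac1{|E||B|}\sum_{a\in E}\rho(x_B\mathbf a_{B^c},\mathbf a).
\]
If $x,y$ agree off the origin, then $\rho^\phi(x,y)$ is the average of $\rho(x_{B'}\mathbf a,y_{B'}\mathbf a)$ over $a$ and over the translates $B'\ni0$ of $B$. So the linear maps $\rho\mapsto\rho^\phi$ have norm at most $1$. By uniform continuity of $\rho$, they converge pointwise to the identity as $r\to\infty$, and therefore uniformly on compact sets. Finally, $\phi$ depends continuously on $\rho$ and inherits its $G$-invariance.
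\end{proof}

\section{Forgetful Specifications}\label{s3}

Fix $\theta=8^{-d}/20$.

\begin{defin}
A specification is \textbf{forgetful at scale} $m$ if
\[
\sup_{\tau,\tau'}\big\|\gamma_{\Lambda_{28m}}(x_{\Lambda_m}\in\cdot\,|\tau)-\gamma_{\Lambda_{28m}}(x_{\Lambda_m}\in\cdot\,|\tau')\big\|_{TV}<1-\theta .
\]
\end{defin}

For fixed $m$, the left-hand side is a continuous function on $\Sp$.

\begin{prop}\label{crit}
If $\gamma\in\Sp$ is forgetful at infinitely many scales, then it has a unique Gibbs measure $\mu$, and $\mu$ is Bernoulli.
\end{prop}

For probability measures $\nu,\nu'$ on $E^V$, let $\bar d_V(\nu,\nu')$ be the least expected proportion of disagreements in a coupling of them. We use the following known fact \cite{Ad,OW}; see also \cite{dHS}. Suppose that $\mu$ is translation-invariant and that the $\bar d_{\Lambda_n}$-distance between $\mu$ and its conditional laws, given finitely many spins outside $\Lambda_n$, tends to zero uniformly as $n\to\infty$. Then $\mu$ is F\o lner independent, hence Bernoulli.

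\begin{proof}
\emph{Uniqueness.} Fix $f\in C(\Omega)$ and $\eta>0$. Choose $B$ with $\osc\gamma_Bf<\spr_f+\eta$. For large $m$, the continuous function $\gamma_Bf$ is within $\eta$ of a function of $x_{\Lambda_m}$ with no larger oscillation. Applying $\gamma_{\Lambda_{28m}}$ at a forgetful scale gives
\[
\spr_f\le(1-\theta)(\spr_f+\eta)+2\eta.
\]
Hence $\spr_f=0$. The unique Gibbs measure $\mu$ is necessarily translation-invariant.

\emph{The Bernoulli property.} Let $H$ denote relative entropy and $\mu_V$ the marginal of $\mu$ on $V$. Define
\[
\Theta(s)=\sup\big\{\bar d_V(\nu,\nu'):\ \iota(V)\le s,\ H(\nu|\mu_V)\le s|V|,\ H(\nu'|\mu_V)\le s|V|\big\},
\]
and let $\Theta=\lim_{s\downarrow0}\Theta(s)$. Call an average of the measures $\gamma_V(\cdot|\tau)$ a \emph{$V$-mixture}. Both $\mu_V$ and the conditional laws of $x_V$ under $\mu$, given spins outside $V$, are $V$-mixtures. By \eqref{weak}, every $V$-mixture has relative entropy $o(|V|)$ with respect to $\mu_V$. So it suffices to prove $\Theta=0$.

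Fix $s>0$ and a large forgetful scale $m$. Put $B=\Lambda_{28m}$, and let $\mu_1,\mu_2$ be $B$-mixtures. Their marginals on $\Lambda_m$ dominate a common measure of mass $\theta$. Extend it to $B$ using the conditional laws of $\mu_k$ given $x_{\Lambda_m}$. This gives decompositions
\[
\mu_k=\theta\mu_k'+(1-\theta)\mu_k'',\qquad k=1,2.
\]
Here $\mu_1',\mu_2'$ have the same marginal on $\Lambda_m$, their conditional laws given $x_{\Lambda_m}$ are $(B\setminus\Lambda_m)$-mixtures, and $\mu_k''\le2\mu_k$. For $m$ large, the bound $\Theta(s)$ applies both to these conditional laws and to the pair $\mu_1'',\mu_2''$. Therefore
\begin{equation}\label{contr}
\bar d_B(\mu_1,\mu_2)\le\Big(1-\theta\frac{|\Lambda_m|}{|B|}\Big)\Theta(s)\le(1-28^{-d}\theta)\,\Theta(s).
\end{equation}

Keep $m$ fixed, take $V,\nu,\nu'$ as in the definition of $\Theta(s')$, and let $s'\to0$. All but $o(|V|)$ sites of $V$ are covered by disjoint translates $B_1,\dots,B_n\subset V$ of $B$. Consider the law on $B_k$ given the spins in $B_1,\dots,B_{k-1}$. By the chain rule and Pinsker's inequality, the total variation distance between its $\nu$-version and its $\mu$-version is $o(1)$, on average over $k$ and over the $\nu$-law of the conditioning. The same holds for $\nu'$. The $\mu$-versions are $B_k$-mixtures. Couple $\nu$ and $\nu'$ one box at a time, as in Marton's argument \cite{Ma}, and use \eqref{contr}. We obtain $\Theta\le(1-28^{-d}\theta)\Theta(s)$. Letting $s\to0$ gives $\Theta=0$.
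\end{proof}

\section{Screening and Cells}\label{s4}

In this section and the next, $\gamma$ is the specification of a potential $\phi\in\mathcal L(r,J)$, and $t\in(0,\frac12)$ is fixed.

\subsection{The screening lemma}

\begin{lemma}\label{screen}
Let $U$ be a function of the spins in a finite set $V$, and put $V_k=V+\Lambda_{kr}$. Let $K\ge0$ be an integer with $(1-t)^K\|U\|_\infty\le t$. Then there is a function $F$ of the spins in $V_{K+1}$ such that
\[
\Lip F\le2Jt,\qquad \|F\|_\infty\le\|U\|_\infty,\qquad \gamma_{V_{K+1}}(e^F)=\gamma_{V_{K+1}}(e^U).
\]
\end{lemma}

\begin{proof}
Put $F_0=0$ and define recursively
\[
Y_k=\log\frac{\gamma_{V_k}(e^U)}{\gamma_{V_k}(e^{F_k})},\qquad F_{k+1}=F_k+tY_k .
\]
By induction, $F_k$ depends only on the spins in $V_k$, and $Y_k$ only on those in $V_{k+1}\setminus V_k$. The quotient defining $Y_k$ is a ratio of two partition functions in $V_k$. The outside spins enter each of them only through a sum of terms. Hence $\Lip Y_k\le2J$.

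Since $Y_k$ does not depend on the spins in $V_k$,
\[
\gamma_{V_k}(e^{F_{k+1}})=e^{tY_k}\gamma_{V_k}(e^{F_k})=e^{-(1-t)Y_k}\gamma_{V_k}(e^U).
\]
Applying the positive operator $\gamma_{V_{k+1}}$ gives $\|Y_{k+1}\|_\infty\le(1-t)\|Y_k\|_\infty$. Thus $\|Y_k\|_\infty\le(1-t)^k\|U\|_\infty$. Set
\[
F=F_K+Y_K=t\sum_{k<K}Y_k+Y_K.
\]
Then $\gamma_{V_K}(e^F)=\gamma_{V_K}(e^U)$, which implies the required identity. Summing the geometric series gives $\|F\|_\infty\le\|U\|_\infty$. The summands of $F$ depend on disjoint sets of spins and $\Lip Y_K\le2t$, so $\Lip F\le2Jt$.
\end{proof}

\subsection{The shell of a cell}
From now on $L$ is a large multiple of $20$. Asymptotic notation refers to $L\to\infty$, with $d,E,r,J,t$ fixed. All estimates are uniform in $\phi\in\mathcal L(r,J)$ and in the boundary conditions. The letter $c$ denotes positive constants independent of $L$.

Let $\lambda$ be the Gibbs distribution on $E^{\Lambda_L}$ with free boundary condition, built from the terms whose cubes lie in $\Lambda_L$. Put
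\[
U(x)=\log\frac{\lambda(x_{\Lambda_L})}{\gamma_{\Lambda_L}(x_{\Lambda_L}|x_{\Lambda_L^c})}.
\]
Let $I$ be the sum of the terms whose cubes meet both $\Lambda_L$ and its complement. Then $U=-I+\log\lambda(e^{I})$, where $\lambda$ integrates the spins in $\Lambda_L$. So $U$ depends only on the spins in $V=\Lambda_{L+r}\setminus\Lambda_{L-r}$, and $\|U\|_\infty\le J|V|$.

Let $K$ be the least integer with $(1-t)^KJ|V|\le t$, and let $F$ be the function constructed in Lemma \ref{screen}. Put $w=(K+2)r=O(\log L)$. We call $C=\Lambda_{L+w}$ the \emph{cell}, $\Lambda_{L-w}$ its \emph{core}, and $V_{K+1}=C\setminus\Lambda_{L-w}$ its \emph{shell}. The function $F$ depends only on the shell, and $\|F\|_\infty=O(L^{d-1})$. For every function $h$ of the spins in the core,
\begin{equation}\label{cell}
\gamma_C(he^F)=\gamma_C(he^U)=\gamma_C\gamma_{\Lambda_L}(he^U)=\lambda(h).
\end{equation}
So the weight $e^F$ leaves the partition function of $C$ unchanged, and it makes the law of the core independent of the boundary condition.

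\subsection{The marker of a cell}
We will sum over the positions of the cells. Summing over hidden variables can destroy the continuity of conditional probabilities \cite{EFS}. To prevent this, we give each cell a faint marker from which its approximate position can be read.

Let $e$ be the first unit vector, and define the \emph{score} at $v$ by
\[
s_v=\mathbf 1_{\{x_v=x_{v+e}\}}-\gamma_{\{v\}}\mathbf 1_{\{x_v=x_{v+e}\}} .
\]
It depends only on the spins in $v+\Lambda_r$. Call a finite set $A$ \emph{separated} if its points are at mutual distances greater than $r$. Under $\gamma_A(\cdot|\tau)$, the scores $s_v$, $v\in A$, are then independent and centred. Each takes two values at distance $1$ and has variance in $[p/2,1/4]$. Put
\begin{gather*}
\ell=\lfloor\sqrt L\rfloor,\qquad Q=(r+1)\Z^d\cap\Lambda_\ell,\qquad W=(r+1)\Z^d\cap\Lambda_{L/5},\qquad W^+=W+Q,\\
\kappa=tp/8,\qquad N=\kappa|W| .
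\end{gather*}
Note that $N$ has order $L^d$ and that $|W^+|/|W|\to1$. Define
\[
b_u=\Big(\frac1{|Q|}\sum_{v\in u+Q}s_v-\kappa\Big)_+,\qquad
M_i=\sum_{u\in i+W}b_u,\qquad
\psi=\prod_{v\in W^+}(1+ts_v).
\]
The factor $\psi$ writes a marker at the origin, and $M_i$ tests for a marker near $i$. We have $0\le b_u\le1$, and $b_u$ depends only on the spins in $u+\Lambda_{\ell+r}$, which we call the \emph{window} of $u$. Both $\psi$ and $M_0$ depend only on the spins in $\Lambda_{L/4}$. One spin affects at most $2^d$ scores in a given coset of $(r+1)\Z^d$, so
\begin{equation}\label{lip}
\Lip M_i\le2^{d+1},\qquad \Lip\log\psi\le2^{d+2}t .
\end{equation}

\begin{lemma}\label{vacuum}
For $R\subset\Lambda_{7L}$, let $X_R$ be the sum of $b_u$ over all $u$ whose window lies in $R$. Under any $\gamma_R(\cdot|\tau)$, the event $X_R=0$ has probability at least $\frac12$, and the event $X_R>N/8$ has probability at most $e^{-cL^d}$.
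\end{lemma}

\begin{proof}
By Hoeffding's inequality, each of these $b_u$ is positive with probability at most $e^{-2\kappa^2|Q|}$. This decays faster than any power of $L$, which gives the first claim.

If $X_R>N/8$, then more than $N/8$ of the $b_u$ are positive. Among their indices we can choose $k=\lceil c(L/\ell)^d\rceil$ at mutual distances greater than $2\ell+r$. The corresponding sets $u+Q$ are disjoint, and their union is separated. Conditional independence and a union bound give probability at most $(|\Lambda_{7L}|e^{-2\kappa^2|Q|})^k\le e^{-cL^d}$.
\end{proof}

\begin{lemma}\label{marked}
The measure $\pi^\tau=e^F\psi\,\gamma_C(\cdot|\tau)$ is a probability measure, and its marginal on the core does not depend on $\tau$. With $\pi^\tau$-probability $1-o(1)$,
\begin{equation}\label{typ}
\psi\le e^{t^2|W^+|},\qquad M_0\ge2N,\qquad
\sum_{\substack{|u|>L/4\\ \text{window of }u\text{ meets }C}}b_u\le N/4 .
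\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda(\psi)=\lambda(\gamma_{W^+}\psi)=1$, so the first two claims follow from \eqref{cell}.

Condition $\pi^\tau$ on the spins off $W^+$. The scores in $W^+$ are then independent. The mean of each is $t$ times its former variance, hence at least $4\kappa$. By Hoeffding's inequality, with probability $1-o(1)$ we have $b_u\ge2\kappa$ for all $u\in W$, and then $M_0\ge2N$. The conditional mean of $\psi$ is at most $(1+t^2/4)^{|W^+|}$, so Markov's inequality gives the bound on $\psi$.

Suppose $L/4<|u|\le L-w-\ell$. Then $e^F\psi$ does not depend on the spins in $u+Q$, so their conditional law is $\gamma_{u+Q}$. As in Lemma \ref{vacuum}, all these $b_u$ vanish with probability $1-o(1)$. The last sum in \eqref{typ} has only $o(L^d)$ other terms.
\end{proof}

\section{The Gas of Cells}\label{s5}

Put $\sigma=48t/p$ and $z=1/(8|\Lambda_{4L}|)$. Define
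\[
g_0=e^F\min\{\psi,e^{t^2|W^+|}\}\,e^{-\sigma(2N-M_0)_+},\qquad
\chi_0=\exp\Big(-\sigma\max_{L<|i|\le3L}\big(M_i-N/2\big)_+\Big).
\]
Let $g_j,\chi_j$ be the translates of these functions to $j$, and let $C_j=j+C$. The \emph{activity} of a cell centred at $j$ is
\[
a_j=z\,g_j\chi_j>0.
\]
The factor $g_j$ depends only on the spins in the shell of $C_j$ and in the \emph{marker zone} $j+\Lambda_{L/4}$. The factor $\chi_j$ penalizes other markers nearby, and it depends only on the spins in $j+\Lambda_{4L}$.

Call $\omega\subset\Z^d$ \emph{admissible} if its points are at mutual distances greater than $3L$. The cells $C_j$, $j\in\omega$, are then disjoint. For finite $\Gamma\subset\Z^d$, let
\[
\Xi_\Gamma(x)=\sum_{\omega\subset\Gamma\text{ admissible}}\ \prod_{j\in\omega}a_j(x).
\]

\subsection{The perturbed specification}

\begin{prop}\label{pert}
For all large $L$, the formula
\[
\rho'(x,y)=\rho^\phi(x,y)+\lim_{\Gamma\uparrow\Z^d}\log\frac{\Xi_\Gamma(x)}{\Xi_\Gamma(y)}
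\]
defines an element of $\Sp$ with $\|\rho'-\rho^\phi\|\le Dt$, where $D$ depends only on $d,|E|,J$. The map $\phi\mapsto\rho'$ is continuous on $\mathcal L(r,J)$, and $\rho'$ is $G$-invariant whenever $\phi$ is.
\end{prop}

\begin{proof}
An admissible set has at most $3^d$ points within distance $4L$ of a given site. Lemma \ref{screen} and \eqref{lip} therefore give $\Lip\log\prod_{j\in\omega}a_j\le Dt$. It follows that $\Lip\log\Xi_\Gamma\le Dt$.

Fix $x$, and let $P_{\Gamma,x}$ be the law on admissible $\omega\subset\Gamma$ with weights $\prod_{j\in\omega}a_j(x)$. If $y$ agrees with $x$ off the origin, then $\Xi_\Gamma(y)/\Xi_\Gamma(x)$ is the $P_{\Gamma,x}$-expectation of
\[
\prod_{j\in\omega\cap\Lambda_{4L}}\frac{a_j(y)}{a_j(x)}\in[e^{-Dt},e^{Dt}].
\]
We show that the law of $\omega\cap\Lambda_{4L}$ converges as $\Gamma\uparrow\Z^d$, uniformly in $x$ and $\phi$.

Call $j$ \emph{active} if $M_j(x)>N$ and $M_i(x)\le N$ whenever $L<|i-j|\le3L$. Two active sites at distance at most $3L$ are at distance at most $L$. If $j$ is inactive, then one of the two penalties in $a_j$ is at least $\sigma N/2=3t^2|W|$. Hence
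\begin{equation}\label{inactive}
a_j(x)\le\exp\big(\|F\|_\infty+t^2|W^+|-3t^2|W|\big)\le e^{-t^2|W|}.
\end{equation}

We use the swapping argument of van den Berg and Steif \cite{BS}. Let $\Gamma,\Gamma'\supset\Lambda_n$, and sample $\omega,\omega'$ independently from $P_{\Gamma,x},P_{\Gamma',x}$. Join two points of $\omega\triangle\omega'$ if their distance is at most $3L$. On the event that all components meeting $\Lambda_{4L}$ lie in $\Lambda_n$, exchange $\omega$ and $\omega'$ on these components. This is a measure-preserving involution of that event, and it exchanges $\omega\cap\Lambda_{4L}$ and $\omega'\cap\Lambda_{4L}$. So the total variation distance between their laws is at most the probability that a path in $\omega\triangle\omega'$ joins $\Lambda_{4L}$ to $\Lambda_n^c$.

A self-avoiding path in $\omega\triangle\omega'$ alternates between $\omega$ and $\omega'$. It cannot have three consecutive active vertices: the first and third would belong to the same admissible set and be at distance at most $2L$. Thus its first $3k$ vertices include $k$ inactive ones. Under $P_{\Gamma,x}$, the probability that given sites are all occupied is at most the product of their activities. By \eqref{inactive}, the probability that some such path with $3k$ vertices starts in $\Lambda_{4L}$ is at most
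\[
\big(2|\Lambda_{4L}|^3e^{-t^2|W|}\big)^k\le2^{-k}.
\]
This proves the uniform convergence.

By translation and the cocycle identity, the limit exists for all pairs that differ at finitely many sites, and it is a translation-invariant cocycle. Each $a_j$ is jointly continuous in $(x,\phi)$, so uniform convergence gives both continuity statements. Every step of the construction commutes with permutations of $E$, which gives the last claim.
\end{proof}

\subsection{Loss of the boundary condition}

\begin{prop}\label{forget}
For all large $L$, the specification $\gamma'$ of $\rho'$ is forgetful at scale $L/4$.
\end{prop}

\begin{proof}
Let $\Lambda=\Lambda_{7L}$. Fix a boundary condition $\tau$ and a finite set $\Gamma\supset\Lambda$. On pairs $(x,\omega)$, with $x=\tau$ off $\Lambda$ and $\omega\subset\Gamma$ admissible, consider the probability measure
\[
\Prob(x,\omega)\ \propto\ \gamma_\Lambda(x_\Lambda|\tau)\prod_{j\in\omega}a_j(x).
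\]
Its $x$-marginal tends to $\gamma'_\Lambda(\cdot|\tau)$ as $\Gamma\uparrow\Z^d$. The estimates below are uniform in $\tau$ and $\Gamma$. Put
\[
Z(\omega)=\omega+\Lambda_{L/4},\qquad X=\sum_{u\in\Lambda_{6L}\setminus Z(\omega)}b_u,\qquad \mathcal G=\{X\le N/4\}.
\]

\medskip
\noindent\textit{First Step: there are no spurious markers.} We claim that $\Prob(\mathcal G)=1-o(1)$.

Condition on $\omega$. Let $R$ be the set obtained from $\Lambda$ by removing the shells and marker zones of all cells of $\omega$, and condition also on the spins off $R$. No $g_k$, $k\in\omega$, depends on the spins in $R$. So their conditional law is $\gamma_R$ weighted by $\Pi=\prod_{k\in\omega}\chi_k$, and only $O(1)$ of these factors depend on them.

Only $O(1)$ cells meet $\Lambda$, and $\ell+w=o(L)$. Hence only $o(L^d)$ windows meet both $R$ and $R^c$, and $X\le X_R+o(L^d)$. Suppose that $x,x'$ agree off $R$ and that $X_R(x')=0$. Since every $b_u$ is nonnegative,
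\[
M_i(x')\le M_i(x)+o(L^d)\quad\text{for all }i,\qquad\text{and so}\qquad \Pi(x)\le e^{o(L^d)}\,\Pi(x').
\]
By Lemma \ref{vacuum}, the conditional probability of $X_R>N/8$ is at most $2e^{-cL^d+o(L^d)}$. The claim follows.

\medskip
\noindent\textit{Second Step: the gas is dilute.} We claim that $\Prob(j\in\omega,\ \mathcal G)\le2z$ for every $j\in\Lambda_{4L}$.

Condition on $\omega^0=\omega\setminus\{j\}$ and on the spins off $C_j$. We may assume that $\omega^0\cup\{j\}$ is admissible. Put $\Pi=\prod_{k\in\omega^0}\chi_k$. Up to a common factor, the conditional densities with respect to $\gamma_{C_j}$ are
\begin{equation}\label{dens}
\Pi\quad\text{on }\{j\notin\omega\},\qquad z\,g_j\chi_j\Pi\quad\text{on }\{j\in\omega\}.
\end{equation}

Let $x,x'$ have the prescribed spins off $C_j$. Suppose that $(x,\omega^0\cup\{j\})\in\mathcal G$ and $X_{C_j}(x')=0$. If no window of a point of $i+W$ meets $C_j$, then $M_i(x')=M_i(x)$. Otherwise $i+W\subset j+\Lambda_{3L/2}\subset\Lambda_{6L}\setminus Z(\omega^0)$. In that case, split the terms of $M_i(x')$ according to their windows. Windows inside $C_j$ contribute $0$. Windows crossing its boundary contribute $o(L^d)$. Windows outside it contribute at most $N/4$, by the assumption on $x$. So $M_i(x')\le N/2$, and this index causes no penalty in any $\chi_k$. We conclude that $\Pi(x')\ge\Pi(x)$.

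Let $\Pi^*$ be the maximum of $\Pi(x)$ over all such $x$; if there are none, there is nothing to prove. Since $\gamma_{C_j}(g_j)\le1$ and $\chi_j\le1$, the event $\{j\in\omega\}\cap\mathcal G$ has weight at most $z\Pi^*$ in \eqref{dens}. By Lemma \ref{vacuum}, the event $\{j\notin\omega\}$ has weight at least $\Pi^*/2$. This proves the claim. Summing over $j$ and using the first step, we get
\begin{equation}\label{empty}
\Prob\big(\omega\cap\Lambda_{4L}=\varnothing,\ \mathcal G\big)\ge\tfrac34-o(1)\ge\tfrac12 .
\end{equation}

\medskip
\noindent\textit{Third Step: inserting a cell.} Fix $j\in\Lambda_{L/2}$, and again write $\omega^0=\omega\setminus\{j\}$. Let $\mathcal A_j$ be the event that
\[
\omega^0\cap\Lambda_{4L}=\varnothing
\qquad\text{and}\qquad
\sum_{\substack{u\in\Lambda_{6L}\setminus Z(\omega^0)\\ \text{window of }u\text{ misses }C_j}}b_u\le N/4 .
\]
It is determined by $\omega^0$ and the spins off $C_j$. By \eqref{empty}, $\Prob(\mathcal A_j,\ j\notin\omega)\ge\frac12$.

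Condition on data for which $\mathcal A_j$ holds. Every $k\in\omega^0$ satisfies $|k-j|>7L/2$. So $\omega^0\cup\{j\}$ is admissible, \eqref{dens} applies, and every index $i$ occurring in $\Pi$ satisfies $|i-j|>L/2$. The functions $M_i$ with $|i-j|>3L$ do not depend on the spins in $C_j$. Let $\bar\Pi$ be the constant obtained from $\Pi$ by keeping only these indices in the maxima. Then $\Pi\le\bar\Pi$.

Suppose that $x$ satisfies \eqref{typ}, translated to $j$, and let $L/2<|i-j|\le3L$. The set $i+W$ misses $j+\Lambda_{L/4}$. It lies in $\Lambda_{37L/10}$, so it also misses $Z(\omega^0)$, which lies outside $\Lambda_{15L/4}$. By $\mathcal A_j$ and \eqref{typ}, we get $M_i(x)\le N/4+N/4$. It follows that $\chi_j(x)=1$ and $\Pi(x)=\bar\Pi$. Moreover, \eqref{typ} gives $g_j(x)=(e^F\psi)(S^jx)$.

Thus the second density in \eqref{dens} is at most $z\bar\Pi\,(e^F\psi)\circ S^j$. By Lemma \ref{marked}, equality holds outside a set of probability $o(1)$ for the translated measure $\pi$. The first density has total weight at most $\bar\Pi$. For the event $\mathcal E_j=\mathcal A_j\cap\{j\in\omega\}$ we obtain
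\[
\Prob(\mathcal E_j)\ge(1-o(1))\,z/2 .
\]
Also, the law of the core of $C_j$ given $\mathcal E_j$ is within $o(1)$, in total variation, of a law that does not depend on $\tau$.

\medskip
The events $\mathcal E_j$, $j\in\Lambda_{L/2}$, are disjoint, and each of the corresponding cores contains $\Lambda_{L/4}$. Hence the laws of $x_{\Lambda_{L/4}}$ under any two boundary conditions dominate a common measure of mass at least
\[
(1-o(1))\,\frac{z}{2}\,|\Lambda_{L/2}|\ge(1-o(1))\,\frac{8^{-d}}{16}\ge\frac{8^{-d}}{18}>\theta .
\]
Letting $\Gamma\uparrow\Z^d$ completes the proof, since $7L=28\cdot L/4$.
\end{proof}

\section{Proofs of the Main Results}\label{s6}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Let $\mathcal O_n\subset C(T,\Sp_G)$ be the set of families whose members are all forgetful at one common scale $m\ge n$. This set is open, because $T$ is compact.

It is also dense. By Lemma \ref{approx}, it suffices to approximate a family $\rho^{\phi_\alpha}$ with $G$-invariant $\phi_\alpha\in\mathcal L(r,J)$. Given $\varepsilon>0$, choose $t$ with $Dt<\varepsilon$. Then choose $L\ge4n$ so large that Propositions \ref{pert} and \ref{forget} hold throughout $\mathcal L(r,J)$. The resulting family $\rho'_\alpha$ is continuous and $G$-invariant, lies within $\varepsilon$ of $\rho^{\phi_\alpha}$, and belongs to $\mathcal O_n$.

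By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set. Proposition \ref{crit} applies to every member of every family in it.

(2) Let $\mathcal F$ be the complete metric space of families in $C(T,\Sp_G)$ with the prescribed values on $T_0$. For $f\in C(\Omega)$ and $n\ge1$, the set $O=\{\rho\in\Sp_G:\spr_f(\rho)<1/n\}$ is open, and it contains every element of $\Sp_G$ with a unique Gibbs measure. The families with all their values in $O$ form an open subset of $\mathcal F$. We show that this subset is dense.

Take $(\rho_\alpha)\in\mathcal F$. By compactness, there are an open neighbourhood $T_1$ of $T_0$ and $\varepsilon_0>0$ such that the $\varepsilon_0$-ball around $\rho_\alpha$ lies in $O$ for all $\alpha\in T_1$. For $\varepsilon<\varepsilon_0$, part (1) gives a family $(\tilde\rho_\alpha)$ within $\varepsilon$ of $(\rho_\alpha)$ and with no phase transitions. Let $h:T\to[0,1]$ be continuous, equal to $0$ on $T_0$ and to $1$ off $T_1$. The family
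\[
(1-h(\alpha))\rho_\alpha+h(\alpha)\tilde\rho_\alpha
\]
belongs to $\mathcal F$, is within $\varepsilon$ of $(\rho_\alpha)$, and takes all its values in $O$.

Now intersect these open dense sets over all $n$ and over a countable dense set of functions $f$. By Baire's theorem, the families with no phase transition are dense in $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{B}(1) with $T$ a single point and $G$ trivial. The set $\mathscr R$ consists of the specifications that are forgetful at infinitely many scales.
\end{proof}

\end{document}
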